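# Exact weak-drive phase diagram and quantized pumping of an optical lattice with dual-mode resonant driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the weak-drive topology of a sinusoidal optical lattice whose amplitude and phase are modulated at one frequency. All bands are retained, and the lattice depth is arbitrary. We obtain both interband couplings in closed form in terms of the static band structure. Phase modulation couples the $s$ and $d$ bands already at first order, so the critical amplitude modulation is linear in the shaking amplitude, whereas the three-band model predicts a cubic law. We show that each interband resonance produces exactly two critical points, and we locate them. Finally, we prove that slow cycles of the drive pump an integer charge under the full Schrödinger evolution, with an error that vanishes as a power of the drive strength.

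## I. Introduction

Periodic modulation can give a simple optical lattice topological bands [1,2]. In one dimension, resonantly coupled orbitals form a cross-linked ladder, and cycling the drive around a gap closing realizes a Thouless pump [3]. Such ladders and pumps have been developed with lattice shaking [4–6].

Bae *et al.* [7] proposed a ladder of $s$ and $d$ orbitals, driven by amplitude modulation (AM) of strength $\lambda_0$ and phase modulation (PM) of strength $\phi_0$ at a common frequency. In their three-band tight-binding model, the cross links arise from a three-photon process through the $p$ band. The critical points then obey $\lambda_0\propto\phi_0^3$, and pumping was demonstrated numerically. A recent experiment [8] implemented this drive and was analyzed with the same model. Separately, Zhao *et al.* [9] showed that AM gives first-order $s$–$p$ cross links through the overlap of neighboring orbitals. These descriptions use a few tight-binding bands. Rigorous work on driven continuum lattices has treated spectrally localized wave packets [10].

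In this work, we remove the tight-binding approximation and the band truncation. We find that the weak-drive critical points of the $s$–$d$ resonance lie at relative phase $\pm\pi/2$ and

$$
\lambda_0=2\phi_0\tanh\left[\frac12\int_{V_0}^{\infty}\big(v_d-v_s\big)\frac{dV}{V}\right].\tag{1}
$$

Here $V_0$ is the lattice depth. The quantities $v_s$ and $v_d$ are the group velocities at depth $V$, in units of the recoil velocity, with the quasimomentum held at its positive resonant value. Equation (1) holds at every depth and has a counterpart for every pair of bands. It replaces the cubic law, which results from omitting a direct one-photon cross link. We also prove that these points govern charge pumping in the untruncated lattice.

The derivation builds on the theory of the Mathieu equation. Related integrals of products of Mathieu functions have known expressions in terms of modified Mathieu functions [11, §28.28(iii)]. The amplitude ratio and spectral determinant used in Appendix A are familiar from the Toda chain and gauge theory [12,13], and Eq. (A10) is a form of the Matone relation [14]. We derive these auxiliary relations where they are needed. Reading topology from the couplings at band crossings follows Refs. [5,15].

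Section II introduces the model and gives the exact couplings. Section III determines the dressed bands, their critical points and the pumped charge. Section IV treats parity–time ($PT$) symmetry, and Sec. V summarizes. The proofs are in the appendices.

## II. Dual-mode resonant driving of the untruncated lattice

### A. All-band model

Consider noninteracting atoms in the potential $V_0[1+\lambda(t)]\sin^2[\pi x/a-\phi(t)]$, with

$$
\lambda(t)=\lambda_0\cos\omega t,\qquad \phi(t)=\phi_0\cos(\omega t+\varphi).
$$

We set $X=2\pi x/a$ and $\hbar=1$, and measure energy in units of $4E_R$, where $E_R$ is the recoil energy. Up to a scalar,

$$
H(t)=p^2-2g[1+\lambda(t)]\cos[X-2\phi(t)],\qquad g=\frac{V_0}{16E_R}.\tag{2}
$$

The quasimomentum $\nu\in[-\frac12,\frac12]$ is conserved. The static Hamiltonian $H_0$ has Bloch states $|n\rangle$ and energies $E_n(\nu)$, with $n=0,1,2,\dots$ standing for $s,p,d,\dots$. All its gaps are open. The velocity $v_n=\partial_\nu E_n$ has sign $(-1)^n$ for $0<\nu<\frac12$ [16]. We choose real plane-wave coefficients, and define the states at $-\nu$ by spatial inversion.

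Write $\lambda_0=\varepsilon A$ and $2\phi_0e^{-i\varphi}=\varepsilon B$, where $\varepsilon$ is the overall drive strength. More generally, for complex $A$ and $B$, let $\lambda=\varepsilon\,\mathrm{Re}(Ae^{-i\omega t})$ and $2\phi=\varepsilon\,\mathrm{Re}(Be^{-i\omega t})$. Then

$$
H=H_0+\varepsilon\big(We^{-i\omega t}+W^\dagger e^{i\omega t}\big)+O(\varepsilon^2),\qquad W=-g(A\cos X+B\sin X).\tag{3}
$$

The remainder is a bounded smooth potential.

### B. Exact interband couplings

For $m>n$ and $0<\nu<\frac12$, define

$$
\Delta_{mn}=\int_g^\infty\big[v_m(\nu;g')-v_n(\nu;g')\big]\frac{dg'}{g'},\qquad
\Lambda_{mn}=\frac{E_m-E_n}{4g}\sqrt{|v_mv_n|}.\tag{4}
$$

**Theorem 1.** *For every $g>0$, the integral $\Delta_{mn}$ converges and is nonzero. If $m-n$ is even,*

$$
|\langle m|\cos X|n\rangle|=\frac{\Lambda_{mn}}{|\sinh(\Delta_{mn}/2)|},\qquad
|\langle m|\sin X|n\rangle|=\frac{\Lambda_{mn}}{\cosh(\Delta_{mn}/2)}.\tag{5}
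$$

*If $m-n$ is odd, the two right-hand sides are interchanged. In both cases,*

$$
\langle m|\sin X|n\rangle=-iR_{mn}\langle m|\cos X|n\rangle,\qquad
R_{mn}=\begin{cases}\tanh(\Delta_{mn}/2),& m-n\text{ even},\\ \coth(\Delta_{mn}/2),& m-n\text{ odd}.\end{cases}\tag{6}
$$

The proof is in Appendix A. Since inversion reverses $\sin X$, the one-photon couplings at opposite quasimomenta are

$$
W_{mn}(\pm\nu)=-g\,\langle m|\cos X|n\rangle\,\big(A\mp iR_{mn}B\big).\tag{7}
$$

Thus AM and PM each couple every pair of bands throughout the interior of the half zone. Parity forbids the PM-induced $s$–$d$ transition only at the zone center and edge.

The commutator $[H_0,p]=2ig\sin X$ converts Eq. (5) into

$$
|\langle m|p|n\rangle|=\frac{\sqrt{|v_mv_n|}}{2\cosh(\Delta_{mn}/2)}\qquad(m-n\text{ even}),\tag{8}
$$

with $|\sinh|$ in place of $\cosh$ for odd $m-n$. In a deep lattice with hopping amplitudes $t_s$ and $t_d$, Eq. (8) corresponds to an $s$–$d$ dipole element of magnitude $a\sqrt{t_st_d}/(E_d-E_s)$ between *neighboring* sites. The model of Ref. [7] keeps only on-site dipole elements and therefore omits this cross link.

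As a check, the Mathieu bandwidth asymptotics [11, §28.8] give $v_1\simeq-32\sqrt g\,v_0$ for $g\to\infty$, with exponential factor $e^{-8\sqrt g}$. Hence $|\Delta_{10}|\simeq8v_0$. The odd version of Eq. (8) then returns the harmonic-oscillator value $|\langle1|p|0\rangle|^2\simeq\sqrt g/2$.

## III. Floquet state analysis

### A. Dressed bands

The number of resonances is fixed by the following ordering, proved in Appendix B.

**Theorem 2.** *For every $g>0$, $0<\nu<\frac12$ and $m>n$,*

$$
(-1)^m(v_m-v_n)>0.\tag{9}
$$

Each transition frequency $E_m-E_n$ is therefore strictly monotone on the half zone. A drive frequency inside its range is resonant at exactly one pair $\pm\nu$, and the crossing is transversal. Equations (4) and (9) also show that $R_{mn}$ has sign $(-1)^m$.

We call $\omega$ *regular* if two conditions hold. No resonance $E_m-E_n=\omega$ occurs at $\nu=0$ or $\frac12$, and no three bands satisfy $E_l-E_m=E_m-E_n=\omega$ at the same $\nu$. At every depth, all but countably many frequencies are regular (Appendix B).

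For regular $\omega$, we construct a *dressed band* as follows. Start on any static band at $\nu=0$ and increase $\nu$. Whenever the current band is one-photon resonant with another, switch to that band. Change the photon number $j$ by $\pm1$ so that the quasienergy $E_l-j\omega$ stays continuous. Extend the path to negative $\nu$ by inversion.

The path has finitely many crossings $0<\nu_i<\frac12$ (Appendix B). Crossing $i$ involves bands $m_i>n_i$. We write $R_i=R_{m_in_i}(\nu_i)$, and set $\sigma_i=+1$ for an upward switch and $\sigma_i=-1$ for a downward one. The $s$–$d$ ladder is the case of one crossing with $(m,n)=(2,0)$. Further resonances, such as $d$–$f$, are included whenever they occur.

Around each $\pm\nu_i$, take a small window independent of $\varepsilon$, and in it define

$$
h=\begin{pmatrix}e_1&\varepsilon\chi\,\bar w\\ \varepsilon\chi\,w&e_2\end{pmatrix}.\tag{10}
$$

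States 1 and 2 are those followed to the left and right of the crossing, and $e_{1,2}$ are their quasienergies. The coupling $w$ is $W_{mn}$ if state 2 is the higher band, and $\overline{W_{mn}}$ otherwise. The smooth cutoff $\chi(\nu)$ equals one near the crossing and vanishes near the window edges.

The dressed state $f(\nu)$ is the eigenvector of $h$ that connects state 1 to state 2. Outside the windows, it is the static Bloch state on the path.

### B. Topological characteristics

By Eq. (7), the first-order gaps at $\pm\nu_i$ are

$$
2\varepsilon|W_{mn}|=2g\,|\langle m|\cos X|n\rangle|\sqrt{\lambda_0^2+4R_i^2\phi_0^2\mp4R_i\lambda_0\phi_0\sin\varphi}.\tag{11}
$$

The prefactor never vanishes. Each resonance therefore has exactly two critical points,

$$
\varphi=\pm\frac\pi2,\qquad \lambda_0=2|R_i|\,\phi_0.\tag{12}
$$

For the $s$–$d$ resonance this is Eq. (1). At fixed $\nu$, Theorem 2 shows that $R_{20}$ decreases strictly from 1 to 0 as the depth increases from zero to infinity. For bands of opposite parity, such as $s$ and $p$, one has $|R_i|>1$ instead.

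The size of the direct link can be estimated by hand. Equation (5) gives

$$
\sinh(\Delta_{20}/2)=\frac{(E_d-E_s)\sqrt{v_sv_d}}{2|u_{sd}|},
$$

where $u_{sd}$ is the matrix element of the static potential. At $V_0=10E_R$, Table I of Ref. [7] lists $t_s=0.019E_R$, $t_d=0.794E_R$, $u_{sd}=1.725E_R$ and a band separation of $9.174E_R$. Using the nearest-neighbor estimate $v_\alpha\approx\pi t_\alpha/E_R$ at $\nu=\frac14$, we obtain $R_{20}\approx0.7$.

At $\phi_0=0.1$, the direct link alone would thus place the transition near $\lambda_0=0.14$. The three-band model places it at $0.082$. This amplitude is not asymptotically small, so the estimate shows only that the omitted coupling is comparable to the retained one.

Equation (11) has the $\sin\varphi$ asymmetry observed in Ref. [8], so that signature does not distinguish the two mechanisms. Weak PM does distinguish them. The initial resonant $s$–$d$ transition probability scales as $\phi_0^2$ in the full lattice and as $\phi_0^6$ in the three-band model.

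### C. Topological charge pumping

Let $A$ and $B$ depend on $\tau=t/T_p$, where $T_p$ is the pump period. Start from the filled dressed band, and let $u(\nu,t)$ be the exact solution of Eq. (2) with $u(\nu,0)=f(\nu)$. The pumped charge is

$$
Q=\frac1{2\pi}\int_0^{T_p}dt\int_{-1/2}^{1/2}d\nu\,\langle u|2p|u\rangle.\tag{13}
$$

The full Hamiltonian also has multiphoton resonances with higher bands, so a gap in Eq. (10) does not by itself imply quantization. The next result includes all these processes.

**Theorem 3.** *Fix $g>0$, a regular $\omega$ and a dressed band. Let $(A(\tau),B(\tau))$ be a smooth closed path, constant near $\tau=0$ and $\tau=1$, along which $A\pm iR_iB\neq0$ for every $i$. Fix $0<\delta<2/7$, and let $T_p$ be the multiple of $2\pi/\omega$ nearest to $\varepsilon^{-1-\delta}$. Then, as $\varepsilon\to0$,*

$$
Q=C+O\big(\varepsilon^{1-7\delta/2}\big),\qquad
C=\sum_i\sigma_i\,\operatorname{wind}\frac{A-iR_iB}{A+iR_iB},\tag{14}
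$$

*where* wind *denotes the winding number about zero.*

The proof is in Appendix C. In terms of $\zeta=(\lambda_0/2\phi_0)e^{i(\varphi-\pi/2)}$, the fraction in Eq. (14) is $(\zeta-R_i)/(\zeta+R_i)$. A small loop around one critical point pumps one atom per cycle, and a loop enclosing none pumps nothing.

This gives Eq. (1) a dynamical meaning in the untruncated lattice. A cubic law would move the critical points to $\zeta=0$ as $\varepsilon\to0$, and would predict no transport for a small loop around $\zeta=R_{20}$. Theorem 3 gives $|Q|\to1$ for that loop.

The theorems also provide a cycle that needs no calibration of the critical points. Take

$$
A=\cos\theta,\qquad B=\sin\theta,\tag{15}
$$

and advance $\theta$ by $2\pi$. To first order, this slides the modulation pattern $\cos\omega t\,\cos(X-\theta)$ through one lattice period. Every $R_i$ is real, finite and nonzero, so the path avoids all critical points. Equations (9) and (14) give

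$$
C=-2\sum_i(-1)^{m_i}\sigma_i.\tag{16}
$$

A dressed band with a single crossing therefore pumps two atoms per cycle, at any depth and any regular frequency.

## IV. Symmetry in the all-band model

In the plane-wave basis, $PT$ acts by complex conjugation. At $\varphi=\pm\pi/2$, $\lambda(t)$ is even and $\phi(t)$ is odd, so $\overline{H(\nu,t)}=H(\nu,-t)$. The matrix $W$ is then real, and $f(\nu)$ can be chosen locally real. Its Zak phase [17] is $0$ or $\pi$, according to the sign that the real vector acquires around the zone. This is the protection identified for three bands in Ref. [7], and it does not depend on the number of bands.

We can now determine which value occurs. Across each window, the real eigenvector of Eq. (10) acquires the sign of $w$, times a sign that is the same at $\nu_i$ and $-\nu_i$. The $s$ and $d$ states are even at both $\nu=0$ and $\nu=\frac12$, so their gauge in Sec. II is smooth and periodic. For a band with a single $s$–$d$ crossing, it follows that

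$$
e^{i\gamma_{\rm Zak}}=\operatorname{sgn}\big[(A-iR_{20}B)(A+iR_{20}B)\big]=\operatorname{sgn}\big(\lambda_0^2-4R_{20}^2\phi_0^2\big).\tag{17}
$$

The dressed band is topological precisely on the PM-dominated side of Eq. (1).

## V. Summary

We obtained the AM and PM couplings between all Bloch bands of a sinusoidal lattice in closed form. They determine the complete one-photon phase diagram of dual-mode driving at every depth. For the $s$–$d$ ladder, the leading cross link is a direct one-photon process and the critical line is linear. We proved that the associated pump is asymptotically quantized in the full continuum dynamics.

Theorems 1 and 2 are exact at every depth. The phase diagram and Theorem 3 concern weak driving, and we have not evaluated the constant in the error bound. Strong driving, interactions and the loading of the dressed band are not treated.

## Appendix A: Interband matrix elements

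### 1. Solutions at complex position

With $y=iX$, the static eigenvalue equation is $\psi''=(E+2g\cosh y)\psi$. In the variable $r=2\sqrt g\,e^{y/2}$, it becomes

$$
(r\partial_r)^2\psi=\big(r^2+4E+16g^2r^{-2}\big)\psi .
$$

The theory of irregular singular points [11, §2.7(ii)] gives a unique solution $F$ with

$$
F=r^{-1/2}e^{-r}\Big[1+\frac{16E-1}{8r}+O(r^{-2})\Big]\tag{A1}
$$

as $\mathrm{Re}\,y\to+\infty$, uniformly in closed substrips of $|\mathrm{Im}\,y|<3\pi$. It is entire in $y$, continuous in $E$, and real for real $y$ and $E$.

Let $M$ be the shift $y\to y+2\pi i$, and put $F_{\pm1}=M^{\pm1}F$. Write the trace of $M$ on the solution space as $2D(E)$, so that $D=\cos2\pi\nu$ on the bands. Since $\det M=1$, we have $F_1+F_{-1}=2DF$. Define the real solution

$$
G=\tfrac i2(F_1-F_{-1})=-iF_{-1}+iDF .
$$

On the real axis $G\sim r^{-1/2}e^r$, so the Wronskian $\mathrm{Wr}[F,G]=FG'-F'G$ equals 1. The definitions give

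$$
M^{\pm1}=D\mp iN,\qquad NF=G,\qquad NG=(1-D^2)F.
$$

Fix $0<\nu<\frac12$ and put $\mu=\sin2\pi\nu$. At a band energy, the solutions $G_\pm=G\mp\mu F$ have multipliers $e^{\pm2\pi i\nu}$, and $\mathrm{Wr}[G_+,G_-]=-2\mu$.

Write the Bloch state as $\psi_n(y)=\sum_{\kappa\in\nu+\mathbb Z}u^n_\kappa e^{\kappa y}$, with $\sum_\kappa(u^n_\kappa)^2=1$. There are real nonzero constants $\alpha_n,\beta_n$ such that

$$
\psi_n(y)=\alpha_nG_+(y),\qquad \psi_n(-y)=\beta_nG_-(y).
$$

The Wronskian of the left-hand sides equals its constant Fourier coefficient, $-2\sum_\kappa\kappa(u^n_\kappa)^2=-v_n$. Hence

$$
\alpha_n\beta_n=\frac{v_n}{2\mu},\qquad \rho_n\equiv\frac{\alpha_n}{\beta_n}=(-1)^ne^{\eta_n},\tag{A2}
$$

where the last equality defines the real number $\eta_n$.

### 2. Reflection

Let $\Pi$ be the reflection $y\to-y$. For real $E$, define real continuous functions $\Xi(E)$ and $Y(E)$ by $\Pi F=\Xi G-YF$.

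Because $\Pi M\Pi=M^{-1}$, the operators $\Pi$ and $N$ anticommute. Thus $\Pi G=YG-(1-D^2)\Xi F$, and $\Pi^2=1$ yields

$$
Y^2=1+(1-D^2)\,\Xi^2.\tag{A3}
$$

On band $n$, we have $\Pi G_+=G_-/\rho_n$, $\Pi G_-=\rho_nG_+$ and $F=(G_--G_+)/2\mu$. Therefore

$$
Y(E_n)=(-1)^n\cosh\eta_n,\qquad \sinh\eta_n=(-1)^n\mu\,\Xi(E_n).\tag{A4}
$$

The function $\Xi=\mathrm{Wr}[F,\Pi F]=-2F(0)F'(0)$ is positive and strictly increasing for $E>-2g$, a range that contains all the bands. Positivity follows because $E+2g\cosh y>0$ implies $F>0>F'$ on the real axis. For $\tilde E>E$,

$$
\tilde F'F-\tilde FF'=-(\tilde E-E)\int_y^\infty F\tilde F\,dy'<0.
$$

Hence $\tilde F/F$ decreases to its limit 1, and $-\tilde F'/\tilde F>-F'/F$. Both $F(0)$ and $-F'(0)$ therefore increase with $E$.

### 3. Cross-product identity

Take two band energies $E$ and $\tilde E$ at the same $\nu$, possibly at different depths $g$ and $\tilde g$. Evaluate their solutions at the same $r$, and form

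$$
\Gamma=G_+\tilde G_--G_-\tilde G_+=-2i\mu\big(F_{-1}\tilde F-F\tilde F_{-1}\big).
$$

The first expression is $2\pi i$ periodic in $y$. It is therefore a holomorphic function of $z=e^y$ for $z\ne0$.

In the second expression, Eq. (A1) applies to every factor throughout $0\le\mathrm{Im}\,y\le2\pi$, and the exponentials cancel. We find

$$
\Gamma=\frac{8\mu(\tilde E-E)}{r^2}+O(r^{-3})=\frac{2\mu(\tilde E-E)}{gz}+O(|z|^{-3/2})\tag{A5}
$$

uniformly as $z\to\infty$. The Laurent coefficients of $z^j$ therefore vanish for $j\ge0$, and the coefficient of $z^{-1}$ is $2\mu(\tilde E-E)/g$.

Choose $\tilde g=g$, $E=E_m$ and $\tilde E=E_n$, so that

$$
\Gamma=\frac{\psi_m(y)\psi_n(-y)}{\alpha_m\beta_n}-\frac{\psi_m(-y)\psi_n(y)}{\beta_m\alpha_n}.
$$

Put $S_\pm=\langle m|e^{\pm iX}|n\rangle=\sum_\kappa u^m_\kappa u^n_{\kappa\mp1}$. The coefficients of $z$ and $z^{-1}$ give

$$
\frac{S_+}{\alpha_m\beta_n}=\frac{S_-}{\beta_m\alpha_n},\qquad
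\frac{S_+}{\beta_m\alpha_n}-\frac{S_-}{\alpha_m\beta_n}=\frac{2\mu(E_m-E_n)}{g}.\tag{A6}
$$

With $\Delta=\eta_m-\eta_n$, these equations become

$$
S_-=(-1)^{m-n}e^{-\Delta}S_+,\qquad (1-e^{-2\Delta})S_+=\frac{2\mu}{g}(E_m-E_n)\beta_m\alpha_n.\tag{A7}
$$

The last right-hand side is nonzero, so $\Delta\neq0$. Equation (A2) gives $|\beta_m\alpha_n|=\sqrt{|v_mv_n|}\,e^{-\Delta/2}/2\mu$. Hence

$$
|S_\pm|=2\Lambda_{mn}\,\frac{e^{\pm\Delta/2}}{|\sinh\Delta|}.\tag{A8}
$$

Forming $(S_++S_-)/2$ and $(S_+-S_-)/2i$ proves Eqs. (5), (6) and (8), with $\Delta$ in place of $\Delta_{mn}$. It remains to show that the two are equal.

### 4. Dependence on the depth

Apply Eq. (A5) to a single band at two nearby depths, and put $\ell=\ln(g/\tilde g)$. Equal values of $r$ correspond to $\tilde y=y+\ell$. The vanishing of the constant Laurent coefficient gives

$$
\frac{\rho_n(g)}{\rho_n(\tilde g)}=\frac{\sum_\kappa u_\kappa\tilde u_\kappa e^{-\kappa\ell}}{\sum_\kappa u_\kappa\tilde u_\kappa e^{\kappa\ell}}.\tag{A9}
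$$

The coefficients decay faster than any exponential, locally uniformly in $g$, so we may expand in $\ell$. At first order,

$$
g\,\partial_g\eta_n=-2\sum_\kappa\kappa u_\kappa^2=-v_n.\tag{A10}
$$

As $g\to\infty$ at fixed $n$, the matrix elements of $g^{-1/4}p$ converge to those of a harmonic oscillator [18]. Thus $v_n=2\langle n|p|n\rangle=o(g^{1/4})$, while $g^{-1/4}|\langle n+1|p|n\rangle|$ has a positive limit. The odd version of Eq. (8), already proved with $\Delta=\eta_{n+1}-\eta_n$, then forces $\eta_{n+1}-\eta_n\to0$.

By Eq. (A4), $\eta_n$ and $\eta_{n+1}$ have opposite signs, so each tends to zero. Integrating Eq. (A10) gives $\eta_n=\int_g^\infty v_n\,dg'/g'$. Hence $\Delta=\Delta_{mn}$, which proves Theorem 1. ∎

## Appendix B: Band velocities and resonances

### 1. Ordering of the velocities

Equation (A3) gives $D^2\le1+\Xi^{-2}$ for $E>-2g$, with equality where $Y=0$. By Eq. (A4), $Y$ has opposite signs on consecutive bands, so it vanishes somewhere in every gap. Since $\Xi$ increases strictly, the maximum of $|D|$ in gap $j$ decreases strictly with $j$. Write this maximum as $\cosh2\pi h_j$.

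We use the Marchenko–Ostrovskii theorem [19]. There is a conformal map $k(E)$, satisfying $D=\cos2\pi k$, from the upper half-plane onto

$$
\Omega=\{\mathrm{Re}\,k>0,\ \mathrm{Im}\,k>0\}\setminus\bigcup_{j\ge1}\{j/2+it:0<t\le h_j\}.
$$

It extends analytically across the interior of band $n$ and maps that band onto $[n/2,(n+1)/2]$. For a smooth potential of zero mean, its inverse satisfies $\mathcal E(k)=k^2+o(1)$ as $\mathrm{Im}\,k\to\infty$.

Because $h_{j+2}<h_j$, we have $\Omega+1\subset\Omega$. Therefore $P(E)=\mathcal E(k(E)+1)$ maps the upper half-plane into itself. It sends $E_n(\nu)$ to $E_{n+2}(\nu)$, and $P(E)-E\sim2\sqrt E$ as $E\to i\infty$.

The Nevanlinna representation of $P$ consequently has linear coefficient 1 and a nonzero positive measure $d\varrho$. This measure has no support inside the bands, where $P$ is real and analytic. Hence

$$
\frac{v_{n+2}}{v_n}=P'(E_n)=1+\int\frac{d\varrho(t)}{(t-E_n)^2}>1 .
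$$

This proves Eq. (9) for even $m-n$. For odd $m-n$, it follows from the signs of the two velocities. ∎

### 2. Regular frequencies

Put $c_l=l/2$ for even $l$ and $c_l=-(l+1)/2$ for odd $l$. The map $\mathcal E$, with Schwarz reflection for odd $l$, continues $E_l(\nu)$ into the strip $0<\mathrm{Re}\,\nu<\frac12$. There $E_l=(\nu+c_l)^2+o(1)$ as $\mathrm{Im}\,\nu\to\infty$.

An identity $E_l+E_n\equiv2E_m$ would require $c_l+c_n=2c_m$ and $c_l^2+c_n^2=2c_m^2$, and hence $l=n$. Each triple of distinct bands therefore satisfies this equation only at isolated $\nu$. Together with the band-edge frequencies, these points exclude countably many values of $\omega$.

### 3. Finiteness of the dressed path

The min–max principle gives $|E_l-(\nu+c_l)^2|\le2g$ for $0\le\nu\le\frac12$. At fixed $\omega$, a sufficiently high band can therefore resonate only with its neighbors. For large $j$, the pair $(2j-1,2j)$ can resonate only at $\nu<\frac14$, and the pair $(2j,2j+1)$ only at $\nu>\frac14$.

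A path with increasing $\nu$ then cannot climb from $2j$ through $2j+1$ to $2j+2$. It visits finitely many bands. By Theorem 2, it has finitely many crossings.

## Appendix C: Error bound for the pumped charge

Write $T=T_p$ and $L=\varepsilon T\simeq\varepsilon^{-\delta}$. The symbol $\lesssim$ denotes an inequality up to a constant independent of $\varepsilon$, $\nu$ and $t\in[0,T]$. Derivatives in $\nu$ act on the plane-wave coefficients.

Choose the windows disjoint and small enough that $w\ne0$ throughout the cycle and neither band has another resonance in them. The gap of $h$ is then bounded below by a constant times $\varepsilon$. Choose $f(\nu)$ smooth and periodic. Transversality of the crossings gives a gauge with

$$
\|\partial_\nu f\|\lesssim1+\sum_{i,\pm}\frac{\varepsilon}{(\nu\mp\nu_i)^2+\varepsilon^2},\qquad \|\partial_\nu^2f\|\lesssim\varepsilon^{-2}.\tag{C1}
$$

In particular, $\int\|\partial_\nu f\|\,d\nu\lesssim1$.

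### 1. Two-level evolution

Let $b(\nu,t)$ solve $i\partial_tb=hb$ with $b(\nu,0)=f(\nu)$. Outside the windows, $h$ is the scalar $E_l-j\omega$. Differentiating this equation gives $\|\partial_\nu b\|\lesssim T$ and $\|\partial_\nu^2b\|\lesssim T^2$.

We apply the standard adiabatic expansion [20]. Let $e(\tau)$ be the followed eigenvalue and $b_0(\tau)$ its parallel-transported eigenvector. Insert $e^{-iT\int e\,d\tau}\sum_{k=0}^KL^{-k}b_k$ into the equation. The coefficients are determined by

$$
\varepsilon^{-1}(h-e)\,b_{k+1}=i\partial_\tau b_k,\qquad \langle b_0|\partial_\tau b_k\rangle=0,\qquad b_k(0)=0\quad(k\ge1).
$$

The matrix $h/\varepsilon$ has a gap bounded below and bounded $\tau$ derivatives. All $b_k$ are thus uniformly bounded, and the truncation error is $O(L^{-K})$. Where the drive is constant, induction shows that every $b_k$ is parallel to $b_0$. For every $K$, it follows that

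$$
b(T)=e^{i\Phi}f+O(L^{-K}),\qquad \Phi=-T\!\int_0^1e\,d\tau+\gamma+O(L^{-1}).\tag{C2}
$$

Here $\Phi=\arg\langle f|b(T)\rangle$, and $\gamma(\nu)$ is the Berry phase of the cycle.

We have $|\partial_\nu\Phi|\lesssim T$ and $|\partial_\nu^2\Phi|\lesssim T^2$. The remainder in the first equation of (C2) therefore has second derivative $O(T^2)$. By interpolation, its first derivative is $O(TL^{-K/2})$. For large $K$, the remainder and its first derivative are both $O(\varepsilon)$.

In a window, the instantaneous eigenvector is $\cos\vartheta\,|1\rangle+e^{i\xi}\sin\vartheta\,|2\rangle$. Here $\xi=\arg w$ up to a constant, and $\vartheta$ goes from $0$ to $\pi/2$ across the window. Thus $\gamma=-\int_0^1\sin^2\vartheta\,\partial_\tau\xi\,d\tau$ changes by $-2\pi\operatorname{wind}w$.

The two states are met in opposite orders at $\nu_i$ and $-\nu_i$. The dynamical phase is a periodic real function of $\nu$, and the $O(L^{-1})$ term cannot change a winding number. Equation (7) now gives

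$$
\int\partial_\nu\Phi\,d\nu=-2\pi C.\tag{C3}
$$

### 2. Comparison with the full evolution

Let $|\alpha\rangle$ denote the one or two retained Bloch states, with photon numbers $j_\alpha$. Put $W^+=W$ and $W^-=W^\dagger$, and define

$$
|\alpha'\rangle=\sum_\pm e^{\mp i\omega t}(E_\alpha\pm\omega-H_0)^{-1}W^\pm_{\rm rest}|\alpha\rangle .
$$

In $W^\pm_{\rm rest}$, the matrix element retained in Eq. (10) is multiplied by $1-\chi$. All other elements are unchanged.

Regularity of $\omega$ ensures that every denominator with a nonzero numerator is bounded away from zero. The vectors $|\alpha'\rangle$ are therefore bounded in the Sobolev space $H^2$, together with their $\nu$ and $\tau$ derivatives. Set

$$
u_{\rm app}=\sum_\alpha b_\alpha e^{-ij_\alpha\omega t}\big(|\alpha\rangle+\varepsilon|\alpha'\rangle\big),\qquad Z=(i\partial_t-H)u_{\rm app}.
$$

The terms of order $1$ and $\varepsilon$ in $Z$ cancel by construction. The remaining terms carry a factor $\varepsilon^2$ or $\varepsilon/T\le\varepsilon^2$. Hence

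$$
\|Z\|+\|pZ\|\lesssim\varepsilon^2,\qquad \|\partial_\nu Z\|\lesssim\varepsilon^2T.\tag{C4}
$$

The error $r=u-u_{\rm app}$ obeys $i\partial_tr=Hr-Z$. Initially, $\|r\|+\|pr\|\lesssim\varepsilon$ and $\|\partial_\nu r\|\lesssim1$. Unitarity gives

$$
\|r\|\lesssim\varepsilon+\varepsilon^2T\lesssim\varepsilon L .
$$

To control the unbounded velocity operator, choose a constant $c$ with $H+c\ge p^2+1$, and put $I=\langle r|(H+c)|r\rangle$. Since $\|\partial_tH\|\lesssim\varepsilon$,

$$
|\dot I|\lesssim\varepsilon\|r\|^2+\varepsilon^2\sqrt I .
$$

Integration gives $\|pr\|\le\sqrt I\lesssim\varepsilon L^{3/2}$.

Finally, $i\partial_t\partial_\nu r=H\partial_\nu r+2pr-\partial_\nu Z$. Using unitarity again,

$$
\|\partial_\nu r\|\lesssim1+T\varepsilon L^{3/2}+\varepsilon^2T^2\lesssim L^{5/2}.
$$

At time $T$, all photon factors equal one. Combining these estimates with Eq. (C2), we obtain

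$$
u(T)=e^{i\Phi}f+r_*,\qquad \|r_*\|\lesssim\varepsilon L,\qquad \|\partial_\nu r_*\|\lesssim L^{5/2}.\tag{C5}
$$

### 3. Displacement

Define the mean position $\bar X[u]=\int i\langle u|\partial_\nu u\rangle\,d\nu$. Its time derivative is $\int\langle u|2p|u\rangle\,d\nu$, so $2\pi Q=\bar X[u(T)]-\bar X[f]$.

Both $u(T)$ and $f$ are normalized, which implies $2\,\mathrm{Re}\langle r_*|e^{i\Phi}f\rangle=-\|r_*\|^2$. Substituting Eq. (C5) and integrating by parts gives

$$
2\pi Q=-\int\partial_\nu\Phi\,d\nu+\int\partial_\nu\Phi\,\|r_*\|^2d\nu+2\,\mathrm{Re}\!\int i\langle r_*|e^{i\Phi}\partial_\nu f\rangle\,d\nu+\bar X[r_*].
$$

The first term is $2\pi C$ by Eq. (C3). By Eqs. (C1) and (C5), the other three are $O(\varepsilon L^3)$, $O(\varepsilon L)$ and $O(\varepsilon L^{7/2})$. Since $L\simeq\varepsilon^{-\delta}$, Theorem 3 follows. ∎

## References

[1] A. Eckardt, Rev. Mod. Phys. **89**, 011004 (2017).

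[2] N. R. Cooper, J. Dalibard, and I. B. Spielman, Rev. Mod. Phys. **91**, 015005 (2019).

[3] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[4] S.-L. Zhang and Q. Zhou, Phys. Rev. A **90**, 051601(R) (2014).

[5] J. H. Kang and Y. Shin, Phys. Rev. A **102**, 063315 (2020).

[6] J. Minguzzi *et al.*, Phys. Rev. Lett. **129**, 053201 (2022).

[7] D. Bae, J. Park, M. Kim, H. Kwak, J. Kwon, and Y. Shin, Phys. Rev. Research **6**, 043122 (2024); arXiv:2405.09834.

[8] D. Bae, Y. Song, J. H. Han, and J. Mun, arXiv:2612.44080.

[9] P. Zhao, Y. Wei, Z. Hu, S. Jin, X. Chen, and X.-J. Liu, arXiv:2603.01760.

[10] A. Sagiv and M. I. Weinstein, SIAM J. Math. Anal. **54**, 986 (2022); arXiv:2304.10685.

[11] *NIST Digital Library of Mathematical Functions*, Chaps. 2 and 28.

[12] M. C. Gutzwiller, Ann. Phys. **124**, 347 (1980); V. Pasquier and M. Gaudin, J. Phys. A **25**, 5243 (1992).

[13] A. Grassi, J. Gu, and M. Mariño, arXiv:1908.07065; M. Bershtein, P. Gavrylenko, and A. Grassi, arXiv:2105.00985.

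[14] M. Matone, Phys. Lett. B **357**, 342 (1995).

[15] L. Zhang, L. Zhang, S. Niu, and X.-J. Liu, Sci. Bull. **63**, 1385 (2018).

[16] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).

[17] J. Zak, Phys. Rev. Lett. **62**, 2747 (1989).

[18] B. Simon, Ann. Inst. Henri Poincaré A **38**, 295 (1983).

[19] V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. **26**, 493 (1975).

[20] J. E. Avron, R. Seiler, and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).
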